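\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\D}{\Delta}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\ext}{\nearrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Cycles of triangles and the obstructions to shellability in dimension three}
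\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An obstruction to shellability is a nonshellable simplicial complex whose
proper induced subcomplexes are all shellable. We prove that a
three-dimensional obstruction has at most ten vertices, and that ten can occur.
This confirms a conjecture of Wachs in dimension three. We also prove that, in
dimension at most three, the obstructions to shellability are exactly the
obstructions to being sequentially Cohen-Macaulay, over any field. The proofs
give a polynomial time algorithm that either shells a three-dimensional complex
or finds an obstruction in it.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how large a minimal nonshellable
complex of dimension three can be.

Obstructions to shellability (Definition~\ref{d:obstruction}) were introduced
by Wachs~\cite{W1}. She showed that an obstruction of dimension one has four
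vertices, and that one of dimension two has at most seven. She asked whether
each dimension contains only finitely many obstructions and, if so, how many
vertices they can have. Finiteness is stated as a conjecture
in~\cite[Conjecture~3.1.15]{W2}. Woodroofe~\cite{Wo} found all the obstructions
among flag complexes. Hachimori and Kashiwabara~\cite{HK1} listed those of
dimension at most two. They deduced that in these dimensions, as for flag
complexes, shellability has the same obstructions as the sequentially
Cohen-Macaulay property, and they raised the question of what happens beyond
these cases. Later they proved that the triangles of a two-dimensional complex
without obstructions can be shelled greedily~\cite{HK2}. To our knowledge,
neither the conjecture nor the question had been settled in dimension three.

How can one control a property that is required of exponentially many
subcomplexes? The same question arises in the work of Caboara, Faridi and
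Selinger~\cite{CFS} on simplicial trees. They study a minimal complex in which
leaves can no longer be removed. Each of its facets has two ``strong
neighbors'', so the facets close up into a circle, and the circle is detected by
a connectivity test attached to three facets. In Section~\ref{s:cycles} we meet
a similar pattern in a shelling that can no longer be continued. There, each
triangle with a missing edge has a second one. In a general complex this says
little. We arrange, however, that the failure is concentrated at three vertices
$v,p,q$, and then the missing edges form chains that carry a nonzero cohomology
class. The Cohen-Macaulay property excludes such a class. The other ingredient,
which goes back to~\cite{W1}, is to add one vertex at a time and to examine the
subcomplex along which its star is attached.

In Section~\ref{s:char} we show that the homological conditions involved need
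only be checked on ten vertices at a time. This yields the Main Theorem, and
with it the answers to both questions in dimension three. The bound ten is
attained by a complex built from a cycle of length ten.
Section~\ref{s:algorithm} turns the proofs into a polynomial time algorithm;
shellability alone is NP-complete already in dimension two~\cite{GPPTW}.
Section~\ref{s:algebra} states the result for square-free monomial ideals.

\paragraph*{Scope.}
We prove nothing about dimensions four and higher, or about partitionability,
which is also considered in~\cite{HK1}. Our argument uses greedy shellings of
two-dimensional links. One dimension higher, greedy shelling can fail even in a
skeleton of a simplex, as Bolognini and Sentinelli~\cite{BS} have shown.

\section{Simplicial complexes and shellings}\label{s:basic}

Throughout, complexes are finite and $\kk$ is an arbitrary field, over which all
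homology is taken. General references are~\cite{BW,St}.

\begin{notation}
We write $U+p$ for $U\cup\{p\}$, and $xy$, $xyz$ for $\{x,y\}$, $\{x,y,z\}$. If
$\X$ is a family of sets, then $\X[U]$ consists of its members contained in $U$,
and $\gen{\X}$ is the complex of all subsets of its members. The empty family
generates the \emph{void} complex, which has no faces. For a complex $\D$, we
call $\D[U]$ a \emph{restriction} of $\D$, and we let $\D_r$ be the family of
its faces with $r$ elements.
\end{notation}

\begin{definition}[Shelling step, shellable complex]
Let $\Sigma$ be a complex and $F\notin\Sigma$. Adding $F$ and its subsets to
$\Sigma$ is a \emph{shelling step} if there is a unique minimal subset of $F$
that is not in $\Sigma$. We write $\Sigma\ext\Sigma'$ if $\Sigma'$ arises from
$\Sigma$ by a sequence of shelling steps, each adding a facet of $\Sigma'$. A
complex is \emph{shellable} if it arises in this way from the void complex.
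\end{definition}

This is the nonpure notion of~\cite{BW}. Among pure complexes of the same
dimension, the relation $\ext$ is transitive.

\begin{remark}[Adding a triangle]\label{r:triangle}
Adding a triangle $T\notin\Sigma$ is a shelling step if at least two edges of
$T$ are in $\Sigma$. It is also a shelling step if one edge of $T$ is in
$\Sigma$ and the opposite vertex is not.
\end{remark}

\begin{definition}[Cohen-Macaulay complexes]
A complex is \emph{Cohen-Macaulay} if the link of each face, including the empty
face, has reduced homology only in its top dimension. The void complex counts as
Cohen-Macaulay. A complex $\D$ is \emph{sequentially Cohen-Macaulay} if
$\gen{\D_r}$ is Cohen-Macaulay for every $r$.
\end{definition}

By theorems of Reisner (see~\cite{St}) and Duval~\cite{Du}, these agree with the
corresponding properties of the Stanley-Reisner ring $\kk[\D]$. Shellable
complexes are sequentially Cohen-Macaulay. A Cohen-Macaulay complex is pure, its
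links and stars are Cohen-Macaulay, and it is \emph{strongly connected}: any two
facets are joined by a sequence of facets in which consecutive terms differ in
one vertex.

\begin{definition}[Obstruction]\label{d:obstruction}
A complex is an \emph{obstruction} to a property if it lacks the property, while
all of its restrictions to proper subsets of its vertex set have it.
\end{definition}

\begin{definition}[Hereditary family, full set]
A family $\X$ of $r$-sets is \emph{hereditary} if $\gen{\X[U]}$ is
Cohen-Macaulay for every $U$. A nonempty set $U$ is \emph{full} if it is the
union of the members of $\X[U]$.
\end{definition}

Thus all restrictions of $\D$ are sequentially Cohen-Macaulay if and only if
every $\D_r$ is hereditary.

\begin{lemma}[Exchange]\label{l:exchange}
Let $\X$ be a family of $r$-sets such that $\gen{\X[U]}$ is Cohen-Macaulay
whenever $|U|\leq 2r$. Any $F\in\X$ can be turned into any $G\in\X$, through
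members of $\X$, by repeatedly replacing an element outside $G$ by an element
of $G$.
\end{lemma}

\begin{proof}
Suppose $F\neq G$. The link of $F\cap G$ in $\gen{\X[F\cup G]}$ is strongly
connected and has at least two facets. So some $F'\in\X[F\cup G]$ contains
$F\cap G$ and differs from $F$ in one element. Continue with $F'$ in place
of~$F$.
\end{proof}

\begin{corollary}\label{c:grow}
If $\X$ is hereditary and $U\subsetneq W$ are full, then $U+q$ is full for some
$q\in W\sm U$.
\end{corollary}

\begin{proof}
Turn a member of $\X[U]$ into a member of $\X[W]\sm\X[U]$. The first set that
leaves $U$ has exactly one element $q$ outside $U$.
\end{proof}

\begin{definition}[Seam]\label{d:seam}
Let $\X$ be a family of $r$-sets, let $v$ be a vertex, and put
$\cL=\{F\sm\{v\}\mid v\in F\in\X\}$. For $v\notin U$, let
\[
\Gamma(U)=\gen{\X[U]},\qquad L(U)=\gen{\cL[U]},\qquad M(U)=\Gamma(U)\cap L(U).
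\]
We call $M(U)$ the \emph{seam} of $v$ over $U$.
\end{definition}

Since $L(U)$ is the link of $v$ in $\gen{\X[U+v]}$, the family $\cL$ is
hereditary whenever $\X$ is.

\begin{lemma}[Seams are Cohen-Macaulay]\label{l:seam}
If $\X$ is hereditary and both $\X[U]$ and $\cL[U]$ are nonempty, then $M(U)$ is
Cohen-Macaulay of dimension $r-2$.
\end{lemma}

\begin{proof}
The complex $\gen{\X[U+v]}$ is the union of $\Gamma(U)$ and the cone $v*L(U)$,
which meet in $M(U)$. In the exact sequence
\[
0\to\kk[\gen{\X[U+v]}]\to\kk[\Gamma(U)]\oplus\kk[v*L(U)]\to\kk[M(U)]\to 0,
\]
the first two modules have depth $r$. So the last has depth at least $r-1$. Its
Krull dimension is at most $r-1$, because $M(U)\seq L(U)$.
\end{proof}

\section{Cycles of triangles}\label{s:cycles}

In this section we prove that a hereditary family of $4$-sets generates a
shellable complex. To attach the star of a vertex, we must shell its seam and
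then extend this shelling to its link. The second task is the easier one. The
next proposition is essentially the extension theorem of~\cite{HK2}; we prove it
because we need it under homological hypotheses.

\begin{proposition}[Triangles can be added greedily]\label{p:greedy}
Let $\cL$ be a hereditary family of $3$-sets, and let $\cS\seq\cL$ be nonempty
with $\gen{\cS}$ strongly connected. Then $\gen{\cS}\ext\gen{\cL}$.
\end{proposition}

\begin{proof}
The steps of Remark~\ref{r:triangle} preserve strong connectivity. We may
therefore assume that none of them is possible, and show that $\cS=\cL$.

Let $U$ be maximal among the full sets of $\cL$ with $\cL[U]\seq\cS$; any member
of $\cS$ is such a set. Suppose $\cS\neq\cL[U]$. By strong connectivity, $\cS$
contains a triangle $e+p$, where $e$ is an edge of $\gen{\cL[U]}$ and
$p\notin U$. Let $J$ be the seam of $p$ over $U$, taken for the family $\cL$. By
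Lemma~\ref{l:seam} it is a connected graph. It contains $e$, and all its edges
are in $\gen{\cS}$. If $xy\in J$ and $px\in\gen{\cS}$, then $pxy$ has two edges
in $\gen{\cS}$, so it belongs to $\cS$. Hence $px\in\gen{\cS}$ for every vertex
$x$ of $J$. Now if $pxy\in\cL[U+p]$, then $x$ and $y$ are vertices of $J$, since
$U$ is full. So $pxy\in\cS$, and $U+p$ contradicts the choice of $U$.

Thus $\cS=\cL[U]$. If $\cS\neq\cL$, then Lemma~\ref{l:exchange} provides a
triangle of $\cL$ with an edge in $\gen{\cS}$ and the opposite vertex outside
$U$. This triangle could be added, a contradiction.
\end{proof}

It remains to shell the seam. Proposition~\ref{p:greedy} does not apply to it
directly, since a triangle may belong to the seam only because of a vertex
outside that triangle. The following example shows the kind of contradiction we
shall look for.

\begin{example}
In the M\"obius band $\gen{123,234,345,145,125}$, the shelling $123$, $234$,
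$345$ cannot be continued. The missing edges $14$, $15$, $25$ form a chain
through the two remaining triangles. Giving them the value $1$, and all other
edges the value $0$, defines a cocycle. It is not a coboundary, because the
edges of value $0$ connect all the vertices.
\end{example}

\begin{notation}
Until the end of the proof of Proposition~\ref{p:vertex}, $\X$ is a hereditary
family of $4$-sets, and $v$, $\cL$, $\Gamma$, $L$, $M$ are as in
Definition~\ref{d:seam}. We fix $F_0\in\X$ that avoids $v$ and contains a member
of $\cL$. All full sets considered contain $F_0$ and avoid $v$. We also fix a
vertex $p\neq v$ that lies in none of them.

For a full set $U$, both $M(U)$ and $M(U+p)$ are Cohen-Macaulay of dimension
two. Let $A(U)$ be the vertex set of $M(U)$. As $U$ is full, $A(U)$ is the union
of the triangles in $\cL[U]$. We put
\[
N(U)=M(U+p)[A(U)+p].
\]
Note that $M(U)\seq N(U)$, and that $N(U)$ increases with $U$.
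\end{notation}

\begin{lemma}[Trimming the seam]\label{l:trim}
Let $U$ be full.
\begin{enumerate}
\item[(a)] $N(U)$ is pure of dimension two, and $\rH^1(N(U))=0$.
\item[(b)] If $p$ is a vertex of $N(U)$, then there is an edge $e\not\ni p$ such
that $e+p$ and at least one other triangle of $N(U)$ contain $e$.
\item[(c)] $N(U)\ext M(U+p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle of $M(U+p)$ that avoids $p$ belongs to $\cL[U]$, so it is contained
in $A(U)$. If $p$ is not a vertex of $M(U+p)$, then $N(U)=M(U+p)$ and we are
done. Otherwise, let $G$ be the link of $p$ in $M(U+p)$, which is a connected
graph. Put $G_0=G[A(U)]$ and $D=M(U+p)[A(U)]$. Then
\[
M(U+p)=D\cup(p*G),\qquad N(U)=D\cup(p*G_0),
\]
and in both unions the two parts meet in $G_0$.

The complex $M(U+p)$ is strongly connected, and it has triangles both with and
without $p$. So a triangle $e+p$ shares its edge $e$ with a triangle that avoids
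$p$. Both lie in $N(U)$, which proves~(b). In particular $G_0$ has an edge.

The complex $D$ is connected, because it contains $M(U)$ and has the same
vertices. Since $\rH_1(M(U+p))=0$, the Mayer-Vietoris sequence of the first
union shows that $G_0$ is connected and that $\rH_1(G_0)\to\rH_1(D)$ is onto.
The sequence of the second union then gives $\rH_1(N(U))=0$. A face of $N(U)$
lies in a triangle of $M(U+p)$. If this triangle is not in $N(U)$, then the face
is contained in $px$ for some vertex $x$ of $G_0$, and $x$ lies on an edge of
$G_0$. This proves~(a).

For (c), extend $G_0$ to $G$ one edge $e$ at a time, keeping the graph
connected, and add $e+p$. The edge $e$ has an end outside $A(U)$, and all
triangles of $M(U+p)$ at that end contain $p$. If $e$ brings a new vertex to the
graph, that vertex is therefore new to the complex. If not, two edges of $e+p$
are already present. Remark~\ref{r:triangle} applies in both cases.
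\end{proof}

The next lemma limits what can be missing when two vertices are added together.

\begin{lemma}\label{l:two}
Let $U$ and $U+q$ be full, with $q\notin U$. Let $\Sigma$ be a complex
containing $N(U)$ and $M(U+q)$.
\begin{enumerate}
\item[(a)] Every triangle of $N(U+q)$ that is contained in $U$ belongs to
$\Sigma$.
\item[(b)] Let $x\in U$, and suppose that each of $px$ and $qx$ lies in a
triangle of $N(U+q)$ other than $pqx$. Then $px\in\Sigma$ or $qx\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a triangle $T$ is in $\cL[U]$, and $T+w\in\X$ for some $w\in U+p+q$. If
$w=p$, then $T\in N(U)$. Otherwise $T\in M(U+q)$.

(b) The hypothesis gives $px\in L(U+p)$, $qx\in L(U+q)$ and $x\in A(U+q)$. If
$x\notin A(U)$, then any triangle of $M(U+q)$ at $x$ contains $q$, so
$qx\in\Sigma$.

Assume that $x\in A(U)$. It suffices to show that $px\in\Gamma(U+p)$ or
$qx\in\Gamma(U+q)$, for then $px\in N(U)$ or $qx\in M(U+q)$. Choose
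$F\in\X[U+p+q]$ containing $px$. If $q\notin F$, we are done. Otherwise, choose
$G\in\X[U]$ containing $x$, which is possible as $U$ is full, and turn $F$ into
$G$ by Lemma~\ref{l:exchange}. All the intermediate sets contain $x$ and lie in
$U+p+q$. One of them contains exactly one of $p$ and $q$, as required.
\end{proof}

\begin{proposition}[Enlarging the seam by a vertex]\label{p:vertex}
If $W$ is full, then $M(W)\ext M(W+p)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{c:grow} there are full sets
$F_0=U_0\subset\dots\subset U_m=W$, each with one more element than the previous
one. We show by induction on $i$ that
\[
M(W)\ext M(W)\cup N(U_i).
\]
The case $i=m$ and Lemma~\ref{l:trim}(c) then give the result.

Put $N'=N(U_i)$. If $i\geq1$, write $U=U_{i-1}$ and $U_i=U+q$, and start from
$M(W)\cup N(U)$. If $i=0$, put $U=F_0$, start from $M(W)$, and disregard
everything below that concerns $q$. The conclusion of Lemma~\ref{l:two}(a) holds
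for $i=0$ as well, since every triangle of $\cL[F_0]$ is in $M(F_0)$.

Add triangles of $N'$ by shelling steps for as long as possible, and let
$\Sigma$ be the result. Suppose that $N'\not\seq\Sigma$. Call an edge of $N'$
\emph{old} if it is in $\Sigma$, and \emph{missing} otherwise. By
Remark~\ref{r:triangle},
\begin{equation}\label{e:stuck}
\text{no triangle of $N'$ has exactly one missing edge,}
\end{equation}
and some triangle has at least two. By Lemma~\ref{l:two}(a), every triangle with
a missing edge contains $p$ or $q$.

We construct a cocycle $\varphi$ on $N'$, that is, an antisymmetric function on
oriented edges with $\varphi(a,b)+\varphi(b,c)=\varphi(a,c)$ for every triangle
$abc$.
\begin{enumerate}
\item Put $\varphi=0$ on old edges. On missing edges that contain $p$ or $q$,
put
\[
\varphi(p,q)=1,\qquad\varphi(p,x)=1,\qquad\varphi(q,x)=-1\qquad(x\in U).
\]

\item A missing edge $xy\seq U$ can lie only in the triangles $pxy$ and $qxy$.
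If just one of them is in $N'$, choose $\varphi(x,y)$ so that the condition
holds on it. Suppose that both are in $N'$. Each has a second missing edge, by
\eqref{e:stuck}. By Lemma~\ref{l:two}(b), at most one of $px,qx$ and at most one
of $py,qy$ is missing. After exchanging $x$ and $y$ if necessary, $px$ and $qy$
are missing, while $py$ and $qx$ are old. Then $\varphi(x,y)=-1$ satisfies the
condition on both triangles.

\item Suppose that $pqx\in N'$ and that $px$ and $qx$ are both missing. By
Lemma~\ref{l:two}(b), one of these two edges lies in no other triangle. Change
its value so that the condition holds on $pqx$. No other triangle is affected.
\end{enumerate}
The condition holds on the remaining triangles by~\eqref{e:stuck}. Indeed, in a
triangle $pxy$ or $qxy$ with $xy\seq U$ old, the other two edges are both old or
both missing. In a triangle $pqx$ not treated in step~3, either all edges are
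old, or $pq$ and exactly one of $px,qx$ are missing. In the latter case the
condition reads $1+0=1$ or $1-1=0$.

The cocycle is nonzero. To see this, take a triangle with at least two missing
edges. If it is not of the form $pqx$, then one of these edges received the
value $\pm1$ in step~1 and kept it. If it is of that form, then two of them
received such a value, and at most one was changed. We also note from the
construction that
\begin{equation}\label{e:nonzero}
\text{$\varphi$ is nonzero on every missing edge that lies in two triangles.}
\end{equation}

By Lemma~\ref{l:trim}(a), $\varphi$ is the coboundary of a function $f$ on the
vertices of $N'$. The subcomplex $M(U_i)$ is connected, its edges are old, and
it contains every vertex of $N'$ other than $p$. So $f$ is constant off $p$. As
$\varphi\neq0$, it follows that $p$ is a vertex of $N'$, and that $\varphi$ is
nonzero exactly on the edges containing $p$. None of these edges is old. Every
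triangle of $\Sigma$ containing $p$ would belong to $N'$, so $p$ is not a vertex
of $\Sigma$.

Finally, let $e$ be the edge given by Lemma~\ref{l:trim}(b) for $N'$. It lies in
two triangles and $\varphi$ vanishes on it, so it is old by~\eqref{e:nonzero}.
Adding $e+p$ is therefore a shelling step, contrary to the choice of $\Sigma$.
\end{proof}

\begin{theorem}[Hereditary families of tetrahedra]\label{t:tetra}
If $\X$ is a hereditary family of $4$-sets, then $\gen{\X}$ is shellable.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:grow}, it suffices to prove that
$\gen{\X[W]}\ext\gen{\X[W+v]}$ when $W$ and $W+v$ are full and $v\notin W$.

By Lemma~\ref{l:seam}, the seam $M(W)$ of $v$ contains a triangle. Let
$F_0\in\X[W]$ contain this triangle. The complex $M(F_0)$ is generated by some
triangles of the tetrahedron $F_0$, so it is shellable. Pass from $F_0$ to $W$
through full sets, one vertex at a time. Proposition~\ref{p:vertex} shows that
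$M(W)$ is shellable, and Proposition~\ref{p:greedy} extends its shelling to a
shelling $T_1,\dots,T_s$ of $L(W)$. Let $R_j$ be the minimal new face of $T_j$.

Now add $T_1+v,\dots,T_s+v$ to $\Gamma(W)$ in this order. If $T_j\in M(W)$, then
$T_j$ is already present, and the unique minimal new face is $R_j+v$. If
$T_j\notin M(W)$, then every subset of $T_j$ that lies in $\Gamma(W)$ lies in
$M(W)$, hence in an earlier triangle. In this case the unique minimal new face
is $R_j$.
\end{proof}

\section{Characterization of complexes without obstructions}\label{s:char}

We now show that small restrictions decide whether a family is hereditary. The
tool is the resolution of its facet ideal.

Let $R$ be the polynomial ring over $\kk$ with variables indexed by a set $V$.
The next lemma is a form of the subadditivity of syzygies of monomial ideals,
due to Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker~\cite{ABHMW}. We
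include a proof by the usual diagram chase in a double complex.

\begin{lemma}[Subadditivity]\label{l:subadd}
Let $I$ be a nonzero proper square-free monomial ideal of $R$, and let
$a,c\geq1$. If $\beta_{a+c,V}(R/I)\neq0$, then $V=A\cup C$ for some sets with
$\beta_{a,A}(R/I)\neq0$ and $\beta_{c,C}(R/I)\neq0$.
\end{lemma}

\begin{proof}
Take the minimal multigraded free resolution of $R/I$, and let $m(b)\seq V$ be
the multidegree of a basis element $b$. Setting all variables equal to $1$ gives
a complex $E$ of vector spaces with the same basis. The subcomplex $E[W]$
spanned by the $b$ with $m(b)\seq W$ is the part of the resolution in
multidegree $W$. It is exact whenever the monomial with support $W$ lies in $I$.
This is the case if $W\supseteq m(b)$ for some $b$ of positive homological
degree.

Let $Q$ be the quotient of the double complex $E\otimes E$ by the span of the
$b\otimes b'$ with $m(b)\cup m(b')\neq V$. Its $i$th column is the direct sum,
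over the basis elements $b$ of $E_i$, of the complexes
\[
E\Big/\sum_{x\notin m(b)}E[V\sm\{x\}].
\]
For $i\geq1$, the complex $E$, the subcomplexes in this sum, and all their
intersections are exact. As they are spanned by subsets of the basis,
Mayer-Vietoris shows that the column is exact. By symmetry, so is the $j$th row
for $j\geq1$. Hence the inclusion of the row $Q_{\bullet,0}$ in the total
complex is an isomorphism on homology. By minimality this row has zero
differential, so a basis element of $E_{a+c}$ with multidegree $V$ gives a
nonzero class.

A cycle of the total complex that lies in $Q_{i,j}$, with $i\geq1$, is the
vertical boundary of an element of $Q_{i,j+1}$. It is thus homologous to a cycle
in $Q_{i-1,j+1}$. After $c$ such moves, our class is represented in $Q_{a,c}$.
Therefore $Q_{a,c}\neq0$, which is the assertion.
\end{proof}

\begin{proposition}[Ten vertices suffice]\label{p:ten}
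Let $\X$ be a family of $r$-sets, where $r\leq4$. If $\gen{\X[U]}$ is
Cohen-Macaulay whenever $|U|\leq10$, then $\X$ is hereditary.
\end{proposition}

\begin{proof}
By induction, we may assume that $\X$ is a family of subsets of $V$, that
$|V|\geq11$, and that $\gen{\X[U]}$ is Cohen-Macaulay for all $U\subsetneq V$.
We must show that $\gen{\X}$ is Cohen-Macaulay.

Let $\tau$ be a face with $s=r-|\tau|\geq1$. Let $I_\tau$ be the ideal, in the
polynomial ring $R_\tau$ on $V\sm\tau$, generated by the monomials with supports
$F\sm\tau$, where $\tau\seq F\in\X$. Its generators have degree $s$. By
Lemma~\ref{l:exchange}, the relation between two generators is a combination of
linear relations. So the first two nontrivial terms of the minimal resolution of
$R_\tau/I_\tau$ are generated in degrees $s$ and $s+1$. By
Lemma~\ref{l:subadd}, if $\beta_{j,V\sm\tau}(R_\tau/I_\tau)\neq0$ for
$j=1,2,3,4$, then $|V\sm\tau|$ is at most $s$, $s+1$, $2s+1$, $2s+2$,
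respectively. For $j\leq s$ and $s=1,2,3,4$, these bounds are at most
$1,3,7,10$. But $|V\sm\tau|\geq7+s$. Hence these Betti numbers vanish for
$1\leq j\leq s$.

Let $K_\tau$ be the complex generated by the sets $V\sm F$ with
$\tau\seq F\in\X$. By Hochster's formula~\cite[Theorem~1.34]{MS}, the dimension
of $\rH_{i-1}(K_\tau)$ is $\beta_{i+1,V\sm\tau}(R_\tau/I_\tau)$. Thus
\begin{equation}\label{e:koszul}
\rH_{i-1}(K_\tau)=0\quad\text{whenever}\quad|\tau|+i\leq r-1.
\end{equation}

Now fix a face $\rho$. Consider the double complex with basis the pairs
$(\tau,S)$ such that $\rho\seq\tau\seq F$ and $S\seq V\sm F$ for some $F\in\X$.
The degree of $(\tau,S)$ is $|\tau|+|S|$, and the two differentials are the
augmented simplicial boundaries of $\tau\sm\rho$ and of $S$. For fixed $\tau$ we
obtain the chains of $K_\tau$. So by~\eqref{e:koszul} the total complex has no
homology in degrees at most $r-1$.

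For fixed $S$ we obtain the chains of the link of $\rho$ in $\gen{\X[V\sm S]}$.
If $S\neq\emptyset$, their homology is concentrated at $|\tau|=r$. The quotient
by the subcomplex $S=\emptyset$ therefore has no homology in degrees at most
$r$. By the long exact sequence, that subcomplex has no homology in degrees at
most $r-1$. This says that the link of $\rho$ in $\gen{\X}$ has reduced homology
only in its top dimension.
\end{proof}

\begin{theorem}[Main Theorem]\label{t:main}
For a simplicial complex $\D$ of dimension at most three, the following are
equivalent:
\begin{enumerate}
\item[(i)] every restriction of $\D$ is shellable;
\item[(ii)] every restriction of $\D$ is sequentially Cohen-Macaulay over $\kk$;
\item[(iii)] every restriction of $\D$ to at most ten vertices is sequentially
Cohen-Macaulay over $\kk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs proof. As (iii) passes to restrictions, it is
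enough to shell $\D$ itself. By Proposition~\ref{p:ten}, each $\D_r$ is
hereditary.

First shell $\gen{\D_4}$ by Theorem~\ref{t:tetra}. Its triangles generate a
strongly connected complex. If $\D_4$ is empty, begin instead with any one facet
of largest dimension. Proposition~\ref{p:greedy} then adds the remaining
triangles of $\D$, since whether adding a triangle is a shelling step depends
only on the $2$-skeleton. The graph $\gen{\D_2}$ is connected, so the remaining
edges can be added one at a time, each meeting an earlier edge. Finally, add the
isolated vertices. Every set added in this process is a facet of $\D$.
\end{proof}

\begin{corollary}[The two kinds of obstruction agree]\label{c:agree}
A complex of dimension at most three is an obstruction to shellability if and
only if it is an obstruction to being sequentially Cohen-Macaulay over $\kk$.
\end{corollary}

\begin{proof}
For either property, being an obstruction means that some restriction lacks the
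property, while no proper restriction does. Apply the equivalence of (i) and
(ii) to the complex and to its proper restrictions.
\end{proof}

\begin{example}[An obstruction with ten vertices]\label{e:ten}
Let $\D$ consist of the independent sets of size at most four in the cycle
$C_{10}$. It is the $3$-skeleton of the independence complex of $C_{10}$, which
is one of the flag obstructions of~\cite{Wo}.

A proper induced subgraph of $C_{10}$ is a forest, so its independence complex
is shellable~\cite{VV}, and so are the skeleta of that complex~\cite{BW}. Thus
every proper restriction of $\D$ is shellable. Three vertices cannot dominate
$C_{10}$, so $\D$ is pure of dimension three. The independence complex of
$C_{10}$ is homotopy equivalent to the $2$-sphere~\cite{Ko}, whence
$\rH_2(\D)\neq0$. So $\D$ is not shellable.
\end{example}

\begin{corollary}[Wachs's problem in dimension three]\label{c:wachs}
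Up to isomorphism, there are finitely many three-dimensional obstructions to
shellability. The largest number of vertices of such an obstruction is ten.
\end{corollary}

\begin{proof}
An obstruction with more than ten vertices would satisfy condition (iii) of
Theorem~\ref{t:main}, and so it would be shellable. Example~\ref{e:ten} attains
the bound.
\end{proof}

\section{A polynomial-time shelling algorithm}\label{s:algorithm}

Theorem~\ref{t:main} reduces the search for obstructions to sets of bounded
size. When there is none, the proofs of Section~\ref{s:cycles} produce a
shelling without backtracking.

\begin{algorithm}[Shelling algorithm]\label{a:shell}~\\
Input: a complex $\D$ of dimension at most three, with $n$ vertices.\\
Output: a restriction of $\D$ that is an obstruction, if there is one, and a
shelling of $\D$ otherwise.
\begin{enumerate}
\item Run through the vertex sets $W$ with $|W|\leq10$ by increasing size. If
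$\D[W]$ is not shellable, return $\D[W]$.
\item If $\D_4\neq\emptyset$, start a list with one member of $\D_4$, and
enlarge this member through full sets, one vertex at a time. At the step from
$W$ to $W+v$:
\begin{enumerate}
\item Shell the seam $M(W)$ as in the proof of Theorem~\ref{t:tetra}, passing
through the complexes $N(U)$ of Proposition~\ref{p:vertex}.
\item Extend this shelling greedily to $L(W)$.
\item Append the sets $T+v$ to the list in the resulting order.
\end{enumerate}
\item Append the remaining facets greedily, by decreasing dimension, and return
the list.
\end{enumerate}
\end{algorithm}

Correctness follows from the proofs of Theorems~\ref{t:tetra} and~\ref{t:main}.

\subsection{Complexity}

We store all complexes as tables of faces, with constant time access. Step~1
examines $O(n^{10})$ complexes of bounded size. In step~2, a complex $N(U)$ is
formed for at most $n^3$ triples $v,p,q$, each time at cost $O(n^4)$. Each of
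the $O(n^4)$ facets in steps~2 and~3 is found by scanning $O(n^3)$ candidates.
These two steps therefore cost $O(n^7)$, and the whole algorithm costs
$O(n^{10})$.

\section{Algebraic consequences}\label{s:algebra}

Let $I$ be a proper square-free monomial ideal in $R=\kk[x_1,\dots,x_n]$, and
let $\D$ be its Stanley-Reisner complex. The restriction $\D[W]$ has the ring
\[
S_W=R\big/\big(I+(x_i\mid i\notin W)\big).
\]
Such a ring is \emph{clean} if it has a filtration by monomial ideals whose
successive quotients are, up to shifts, quotients by its minimal primes. By a
theorem of Dress~\cite{Dr}, $S_W$ is clean if and only if $\D[W]$ is shellable.
Theorem~\ref{t:main} thus takes the following form.

\begin{corollary}[Cleanness in Krull dimension four]\label{c:clean}
If $\dim R/I\leq4$, then the following are equivalent:
\begin{enumerate}
\item[(i)] all the rings $S_W$ are clean;
\item[(ii)] all the rings $S_W$ are sequentially Cohen-Macaulay;
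\item[(iii)] the rings $S_W$ with $|W|\leq10$ are sequentially Cohen-Macaulay.
\end{enumerate}
In particular, conditions (ii) and (iii) do not depend on the field $\kk$.
\end{corollary}

\begin{example}
The last statement fails for a single ring. The six-vertex triangulation of the
real projective plane is Cohen-Macaulay exactly when $\kk$ does not have
characteristic two. Deleting a vertex leaves a M\"obius band, however, so
condition~(ii) fails for this complex over every field.
\end{example}

\end{document}
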